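\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathfrak{K}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Loop}{\operatorname{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ad}{\operatorname{Ad}}

\title{Fusion Rings and Noncommutative Geometry: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L87, 46L80, 19K35, 22E67, 81T05}
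\keywords{Loop groups, fusion ring, spectral triples, JLO cocycles, KK-theory}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Carpi and Hillier that expresses the level $\ell$ fusion ring of a loop group through K-theory, K-homology and JLO cocycles. The index pairing is reduced to a computation with $2\times2$ matrices, and the fusion product to two isomorphisms of Hilbert modules. No index theorem, universal coefficient theorem or assumption on conformal nets is needed. We then obtain the version for completely rational conformal nets, and show that the cyclic cohomology classes do not depend on the chosen supersymmetric extension.
\end{abstract}

\maketitle

\section{Introduction}

In Connes' \emph{noncommutative geometry} \cite{Con94}, the part of a Dirac operator on a manifold is played by a spectral triple. A $\theta$-summable spectral triple has two basic invariants, a K-homology class and the entire cyclic cocycle of Jaffe, Lesniewski and Osterwalder (JLO) \cite{JLO}. Both pair with K-theory.

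\emph{Loop groups} are a natural source of such triples. Let $G$ be a compact, connected, simply connected, simple Lie group. The irreducible positive-energy representations of $\Loop G=C^\infty(S^1,G)$ at level $\ell$ form a basis of the Verlinde fusion ring $R^\ell(\Loop G)$. After tensoring with free fermions, each of them carries a Dirac operator, by the construction of Kac and Todorov \cite{KT}. Freed, Hopkins and Teleman \cite{FHT} used families of these operators to describe the fusion ring by twisted equivariant K-theory.

Carpi and Hillier \cite{CH} gave an operator algebraic description. They turned the Dirac operators into spectral triples over a dense subalgebra $\kk^1$ of a C*-algebra $\kk$. They proved that the JLO cocycles separate the representations, that $R^\ell(\Loop G)$ is isomorphic as a group to $K_0(\kk)$ and to $K^0(\kk)$, and that fusion becomes the Kasparov product \cite[Thm.~4.6, Prop.~4.7, Thm.~4.8]{CH}. They also extended this to a large class of conformal nets \cite[Thm.~5.7, Rem.~5.8]{CH}. Their proof, which is the only one we know of, combines the index theorem for the JLO cocycle, the universal coefficient theorem, and the results of \cite{CCHW,CCH} on Doplicher--Haag--Roberts (DHR) endomorphisms. For the last ingredient they assume that the loop group net is completely rational and has the Verlinde fusion rules.

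Here we prove the same statements, for the same objects, without any of these ingredients. The point is that $\kk$ acts by compact operators, supported in the even subspace. This has three consequences.
\begin{itemize}
\item[-] The commutator with the Dirac operator splits into two blocks. Hence $\kk^1$ has an explicit description in terms of the conformal Hamiltonian, from which its properties can be read off.
\item[-] For a lowest energy projection $p_i$, the JLO series lives on a two-dimensional subspace, where it equals $e^{-\mu}\sum_k\mu^k/k!=1$.
\item[-] The K-homology classes $\eps_i$ are represented by modules with zero operator. Two tensor products of modules then give
\[
[p_j]\times\eps_i=\delta_{ij},\qquad \sum_i\eps_i\times[p_i]=\unit ,
\]
and the rest is linear algebra.
\end{itemize}
Apart from the results that make the statements meaningful (the existence of the Dirac operators, of the JLO cocycle and its pairing, and of the Kasparov product), the proof uses only the density theorem of K-theory and formal properties of KK-theory. No result of \cite{CH,CCHW,CCH} is used.

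The spectral triples and the algebra $\kk^1$ are due to \cite{CH}, as are the spectral cut-offs in Proposition \ref{prop:algebra}. The algebra $\kk$ and the action of the DHR sectors on its K-theory come from \cite{CCHW}, and the lift to KK-theory from \cite{CCH}. The two displayed identities spell out the familiar Morita equivalence of $\kk$ with a finite-dimensional algebra; for KK-classes of bimodules in index theory see \cite{KW}. Our matrix computation verifies by hand an instance of the index formula of Getzler and Szenes \cite{GS}.

Section \ref{sec:prelim} lists the general facts that we quote, and Section \ref{sec:loop} defines the objects. The proof occupies Section \ref{sec:main}. In Section \ref{sec:nets} we treat conformal nets and identify the KK-classes with those of the DHR endomorphisms. As a by-product we settle the dependence on choices left open in \cite[Rem.~5.8]{CH}.

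\section{Entire cyclic cohomology and KK-theory}\label{sec:prelim}

We write $K(\H)$ for the compact operators on a Hilbert space $\H$, and $\tilde A$ for the unitalization of an algebra $A$. For a selfadjoint operator $D$, let $\dom\delta_D$ consist of the bounded operators $a$ which preserve $\dom D$ and for which $Da-aD$ is bounded on $\dom D$. Denote the closure of this commutator by $\delta_D(a)$. Then $\delta_D$ is a closed derivation \cite[Sect.~3.2]{BR}.

An \emph{even $\theta$-summable spectral triple} $(A,\pi,D)$ consists of a Banach algebra $A$, a Hilbert space with grading $\Gamma$, an odd selfadjoint operator $D$ with $\tr e^{-tD^2}<\infty$ for all $t>0$, and a representation $\pi$ of $A$ by even operators in $\dom\delta_D$, continuous for the graph norm. We extend $\pi$ unitally to $\tilde A$.

The entire cyclic cohomology of $A$ is computed from the $(b,B)$-complex of sequences $(\phi_n)_{n\ge0}$ of bounded $(n+1)$-linear forms on $\tilde A$ such that $\sum_n\sqrt{n!}\,\|\phi_n\|z^n$ is entire, $\phi_n(a_0,\dots,a_n)=0$ if $a_k=\unit$ for some $k\geq1$, and $\phi_0(\unit)=0$. We use the following facts.

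\begin{itemize}
\item[(1)] \cite{JLO,GS} For even $n$, the forms
\begin{multline*}
\tau_n(a_0,\dots,a_n)=\int_{0\le t_1\le\dots\le t_n\le1}\tr\Big(\Gamma\pi(a_0)e^{-t_1D^2}\delta_D(\pi(a_1))e^{-(t_2-t_1)D^2}\\
\cdots\delta_D(\pi(a_n))e^{-(1-t_n)D^2}\Big)\,dt_1\cdots dt_n
\end{multline*}
make up an entire cyclic cocycle of the unital algebra $\tilde A$. Subtracting the degree zero cocycle $a+t\unit\mapsto t\tau_0(\unit)$ gives the \emph{JLO cocycle} of $A$, still denoted by $\tau$.

\item[(2)] \cite{Con88,GS} An even entire cyclic cocycle $\phi$ induces a homomorphism $\langle[\phi],\cdot\,\rangle:K_0(A)\to\C$, which depends only on its class. For an idempotent $p\in A$,
\begin{equation}\label{eq:series}
\langle[\phi],[p]\rangle=\phi_0(p)+\sum_{k\ge1}(-1)^k\frac{(2k)!}{k!}\,\phi_{2k}(p-\tfrac12,p,\dots,p).
\end{equation}

\item[(3)] \cite[3.App.C]{Con94} Let $A\subset B$ be a continuous, dense inclusion of Banach algebras. Suppose that every square matrix over $\tilde A$ which is invertible over $\tilde B$ is invertible over $\tilde A$. Then $A$ is closed under the holomorphic functional calculus of $B$, and $K_0(A)\to K_0(B)$ is an isomorphism.
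\end{itemize}

For KK-theory of separable C*-algebras we follow \cite[Sect.~17 and 18]{Bla}. Homotopic Kasparov modules have the same class, and a module on which the algebra acts as zero has class $0$. Moreover:

\begin{itemize}
\item[(4)] The Kasparov product $\times:KK(A,B)\times KK(B,C)\to KK(A,C)$ is bilinear and associative. One has $K_0(A)=KK(\C,A)$ and $K^0(A)=KK(A,\C)$.

\item[(5)] Let $\E$ be a countably generated, trivially graded Hilbert $B$-module on which $A$ acts by compact operators. With the operator $0$ it is a Kasparov module, whose class we denote by $[\E]$. This class is additive in $\E$, and
\[
[\E]\times[\E']=[\E\otimes_B\E'] .
\]
The class $[A]\in KK(A,A)$ is the unit $\unit$ for the product. The class of a projection $p\in A$ is $[pA]$. The ring $KK(\C,\C)$ is $\Z$, with $[\C^n]=n$.

\item[(6)] A *-endomorphism $\beta$ of $A$ has a class $\{\beta\}\in KK(A,A)$. The product $\{\beta\}\times[\E]$ is the class of $\E$ with the action of $A$ composed with $\beta$.
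\end{itemize}

\section{Loop group representations and Dirac operators}\label{sec:loop}

Let $G$ be as in the introduction, with dimension $d$ and dual Coxeter number $h^\vee$, and fix a level $\ell\geq1$. Let $\lambda_0,\dots,\lambda_{N-1}$ represent the irreducible positive-energy representations of $\Loop G$ at this level, $\lambda_0$ being the vacuum. On the Hilbert space $\H_i$ of $\lambda_i$, the Sugawara conformal Hamiltonian $L_i$ is nonnegative and $\tr e^{-tL_i}<\infty$ for all $t>0$ \cite{Kac,PS}.

The fusion ring $R=R^\ell(\Loop G)$ has the $\Z$-basis $x_i=[\lambda_i]$ and the unit $x_0$. Conjugation is the additive map $x\mapsto\bar x$ with $\bar x_i=x_{\bar i}$. The structure constants satisfy Frobenius reciprocity \cite{BK}:
\begin{equation}\label{eq:fusion}
x_ix_j=\sum_k\CN_{ij}^k\,x_k,\qquad \CN_{ij}^k=\CN_{\bar ik}^{j}.
\end{equation}

The \emph{compact universal algebra}, denoted by $\kk_{G_\ell}$ in \cite{CH}, is
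\[
\kk=\bigoplus_{i=0}^{N-1}K(\H_i).
\]
Let $\pi_i$ be its $i$-th coordinate representation. Choose a lowest energy unit vector $\Omega_i\in\H_i$, and let $p_i\in\kk$ be the projection onto $\C\Omega_i$.

Let $\H_R$ be the minimal graded Ramond representation space of $d$ real free fermions. Its Hamiltonian $L_R$ has lowest eigenvalue $d/16$, and $\tr e^{-tL_R}<\infty$ for all $t>0$. Fix an even unit vector $\omega\in\H_R$ of lowest energy, and grade $\hat\H_i=\H_i\otimes\H_R$ by the second factor. By \cite{KT} (see also \cite[Sect.~6]{CHL}), the finite energy vectors of $\hat\H_i$ carry a unitary representation of the Ramond super-Virasoro algebra with
\[
L_0=L_i\otimes\unit+\unit\otimes L_R,\qquad c=\frac d2+\frac{d\ell}{\ell+h^\vee}.
\]
In particular the zero mode $G_0$ of the supercurrent is odd and symmetric, and $G_0^2=L_0-c/24$. It preserves the finite-dimensional eigenspaces of $L_0$, so its closure $D_i$ is selfadjoint. This is the \emph{Dirac operator}. It satisfies $\tr e^{-tD_i^2}<\infty$ for all $t>0$, and $D_i^2\geq\kappa$, where
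\[
\kappa=\frac d{16}-\frac c{24}=\frac{d\,h^\vee}{24(\ell+h^\vee)}>0.
\]

Define an isometry $V_i:\H_i\to\hat\H_i$ and a degenerate representation $\hat\pi_i$ of $\kk$ by
\[
V_i\zeta=\zeta\otimes\omega,\qquad \hat\pi_i(a)=V_i\pi_i(a)V_i^*=\pi_i(a)\otimes|\omega\rangle\langle\omega| .
\]
We omit the index $i$ to denote direct sums over $i$. Thus $\kk$ acts on $\H=\bigoplus_i\H_i$, and $\hat\pi(a)=VaV^*$. The isometry $V$ takes an eigenvector of $L$ with eigenvalue $h$ to an even eigenvector of $D^2$ with eigenvalue $h+\kappa$. By the spectral theorem,
\begin{equation}\label{eq:key}
V\H\subset\hat\H_+\quad\text{and}\quad |D|V=VT,\qquad\text{where } T=(L+\kappa)^{1/2},
\end{equation}
with equality of domains. Finally, with $\delta=\delta_D$, the \emph{differentiable algebra} and its norm are
\begin{gather*}
\kk^1=\{a\in\kk:\ \hat\pi(a)\in\dom\delta\text{ and }\delta(\hat\pi(a))\text{ is compact}\},\\
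\|a\|_1=\|a\|+\|\delta(\hat\pi(a))\|.
\end{gather*}

The next section uses only \eqref{eq:fusion}, \eqref{eq:key} with $L\ge0$ and $\kappa\geq0$, and the finiteness of $\tr e^{-tL}$ and $\tr e^{-tD^2}$.

\section{The index pairing and the fusion product}\label{sec:main}

We begin with the differentiable algebra. When we call $Ta$ compact, we include the condition $a\H\subset\dom T$.

\begin{proposition}\label{prop:domain}
An element $a\in\kk$ lies in $\kk^1$ if and only if $Ta$ and $Ta^*$ are compact. In that case $\|a\|_1=\|a\|+\max\{\|Ta\|,\|Ta^*\|\}$.
\end{proposition}

\begin{proof}
The operator $\hat a=VaV^*$ kills the odd vectors and has even range. So $D\hat a-\hat aD$ equals $D\hat a$ on the even part of $\dom D$, and $-\hat aD$ on the odd part. Since $D$ is closed and $(\hat aD)^*=D\hat a^*$, it follows that $\hat a\in\dom\delta$ if and only if $D\hat a$ and $D\hat a^*$ are everywhere defined (and hence bounded). Then
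\[
\delta(\hat a)=D\hat a-(D\hat a^*)^*,
\]
and the two terms are the two off-diagonal blocks of this odd operator. By \eqref{eq:key}, $D\hat a$ and $TaV^*$ have the same domain, and $\|D\hat a\zeta\|=\|TaV^*\zeta\|$ on it. As $V^*V=\unit$, the operator $D\hat a$ is everywhere defined, or compact, exactly when $Ta$ is, and the norms agree. The same holds for $a^*$.
\end{proof}

\begin{proposition}\label{prop:algebra}
$\kk^1$ is a Banach *-algebra with an approximate identity of finite rank projections. It contains the $p_i$, is dense in $\kk$, and is closed under holomorphic functional calculus. The inclusion identifies $K_0(\kk^1)$ with $K_0(\kk)$.
\end{proposition}

\begin{proof}
$\kk^1$ is a Banach *-algebra because $\delta$ is a closed derivation and the compact operators are a closed ideal. Let $e_n\in\kk$ be the spectral projection of $L$ for $[0,n]$. It has finite rank and $e_n\to\unit$ strongly. By Proposition \ref{prop:domain}, $e_n\kk e_n\subset\kk^1$, so $\kk^1$ is dense and contains the $p_i$. For $a\in\kk^1$, compactness gives
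\[
\|a-e_na\|_1\le\|(\unit-e_n)a\|+\|(\unit-e_n)Ta\|+\|Ta^*(\unit-e_n)\|\to0,
\]
and taking adjoints gives $\|a-ae_n\|_1\to0$.

Proposition \ref{prop:domain} also shows that $\kk^1\tilde\kk\,\kk^1\subset\kk^1$. If $a$ is a matrix over $\kk^1$ and $\unit-a$ is invertible over $\tilde\kk$, then
\[
(\unit-a)^{-1}-\unit=a+a(\unit-a)^{-1}a
\]
therefore has entries in $\kk^1$. An invertible matrix over $\tilde\kk$ has invertible scalar part, so this is the only case to check in order to apply (3).
\end{proof}

\begin{theorem}\label{th:JLO}
Each $(\kk^1,\hat\pi_i,D_i)$ is an even $\theta$-summable spectral triple. Its JLO cocycle $\tau^{i}$ pairs with $K_0(\kk)$, and
\[
\langle[\tau^{i}],[p_j]\rangle=\delta_{ij},\qquad i,j=0,\dots,N-1.
\]
In particular the class $[\tau^i]$ determines the representation $\lambda_i$.
\end{theorem}

\begin{proof}
The axioms of a spectral triple hold by the definitions of $D_i$, $\kk^1$ and $\|\cdot\|_1$. The pairing with $K_0(\kk)=K_0(\kk^1)$ is given by (2). If $j\neq i$, then $\hat\pi_i(p_j)=0$ and every term of \eqref{eq:series} vanishes.

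The operator $P=\hat\pi_i(p_i)$ is the projection onto the even unit vector $\xi=V_i\Omega_i$, and $D_i^2\xi=\mu\xi$ for some $\mu\ge0$. If $\mu=0$, then $[D_i,P]=0$ and \eqref{eq:series} reduces to $\tau_0^i(p_i)=1$. Otherwise $\eta=\mu^{-1/2}D_i\xi$ is an odd unit vector. The plane with basis $\xi,\eta$ reduces $\Gamma$, $D_i$ and $P$, and $P$ vanishes on its complement. So all traces in \eqref{eq:series} can be taken on this plane, where
\[
\Gamma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
P=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
D_i=\sqrt\mu\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
There $D_i^2=\mu$, $[D_i,P]^2=-\mu$ and $\Gamma(P-\frac12)=\frac12$ are scalars. The $2k$-simplex has volume $1/(2k)!$, so
\[
\tau^i_0(p_i)=e^{-\mu},\qquad
\tau^i_{2k}(p_i-\tfrac12,p_i,\dots,p_i)=\frac{e^{-\mu}(-\mu)^k}{(2k)!}\quad(k\geq1).
\]
Hence $\langle[\tau^i],[p_i]\rangle=e^{-\mu}\sum_{k\ge0}\mu^k/k!=1$.
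\end{proof}

The K-homology class of the $i$-th triple is
\[
\eps_i=[\hat\H_i,\hat\pi_i,\sgn D_i]\in K^0(\kk),
\]
with the convention $\sgn 0=0$. We write $[\H_i]\in K^0(\kk)$ for the class given by (5) for the action $\pi_i$.

\begin{proposition}\label{prop:units}
We have $\eps_i=[\H_i]$, and
\begin{equation}\label{eq:units}
[p_j]\times\eps_i=\delta_{ij},\qquad\sum_i\eps_i\times[p_i]=\unit\in KK(\kk,\kk).
\end{equation}
\end{proposition}

\begin{proof}
Since $\hat\pi_i(\kk)$ consists of compact operators, $(\hat\H_i,\hat\pi_i,t\sgn D_i)$, $0\le t\le1$, is a homotopy of Kasparov modules. At $t=0$ the module is the sum of the even part $V_i\H_i$ and a part on which $\kk$ acts as zero. Thus $\eps_i=[\H_i]$.

Both products can now be computed by (5). First, $p_j\kk\otimes_\kk\H_i\simeq\pi_i(p_j)\H_i$ has dimension $\delta_{ij}$. Second, the map
\[
\H_i\otimes_\C p_i\kk\to K(\H_i),\qquad\zeta\otimes a\mapsto|\zeta\rangle\langle\Omega_i|\,a,
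\]
is a $\kk$-bimodule map which preserves the $\kk$-valued inner products. Its range contains all rank one operators, so it is an isomorphism. Hence $\sum_i\eps_i\times[p_i]=[\bigoplus_iK(\H_i)]=[\kk]=\unit$.
\end{proof}

We come to the description of the fusion ring.

\begin{theorem}\label{th:main}
There are unique group isomorphisms
\[
\phi_{-1}:R\to K_0(\kk),\qquad\phi_1:R\to K^0(\kk)
\]
with $\phi_{-1}(x_i)=[p_i]$ and $\phi_1(x_i)=\eps_i$. There is a unique ring homomorphism $\phi_0:R\to KK(\kk,\kk)$ with
\begin{equation}\label{eq:right}
\phi_{-1}(y)\times\phi_0(x)=\phi_{-1}(\bar xy),\qquad x,y\in R.
\end{equation}
It is unital and injective, and it satisfies
\begin{equation}\label{eq:left}
\phi_0(x)\times\phi_1(y)=\phi_1(xy),\qquad
\phi_{-1}(x_k)\times\phi_0(x_i)\times\phi_1(x_j)=\CN_{ij}^k .
\end{equation}
Finally, $\langle[\tau^i],u\rangle=u\times\eps_i$ for all $u\in K_0(\kk)$.
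\end{theorem}

\begin{proof}
Multiply $u\in K_0(\kk)$, $v\in K^0(\kk)$ and $w\in KK(\kk,\kk)$ by the second identity in \eqref{eq:units}. This gives
\begin{gather}
u=\sum_i(u\times\eps_i)\,[p_i],\qquad v=\sum_i([p_i]\times v)\,\eps_i,\label{eq:uv}\\
w=\sum_i(w\times\eps_i)\times[p_i]=\sum_i\eps_i\times([p_i]\times w).\label{eq:w}
\end{gather}
By \eqref{eq:uv} and the first identity in \eqref{eq:units}, the $[p_i]$ and the $\eps_i$ are dual $\Z$-bases of $K_0(\kk)$ and $K^0(\kk)$. This yields $\phi_{\pm1}$ and, with Theorem \ref{th:JLO}, the last assertion. By \eqref{eq:w}, $w$ is determined by its action on $K^0(\kk)$, and also by its action on $K_0(\kk)$. In particular at most one map $\phi_0$ satisfies \eqref{eq:right}.

Define $\phi_0$ additively by
\begin{equation}\label{eq:phi0}
\phi_0(x_i)=\sum_{j,k}\CN_{ij}^k\;\eps_k\times[p_j].
\end{equation}
By \eqref{eq:units} and \eqref{eq:fusion},
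\begin{align*}
\phi_0(x_i)\times\eps_j&=\sum_k\CN_{ij}^k\,\eps_k=\phi_1(x_ix_j),\\
[p_k]\times\phi_0(x_i)&=\sum_j\CN_{ij}^k\,[p_j]=\phi_{-1}(x_{\bar i}x_k).
\end{align*}
This proves \eqref{eq:right} and \eqref{eq:left}. So $\phi_0$ acts on $K^0(\kk)\simeq R$ as the left regular representation of the unital ring $R$. Since this action determines elements of $KK(\kk,\kk)$, the map $\phi_0$ is an injective unital ring homomorphism.
\end{proof}

\begin{remark}
By \eqref{eq:units} and \eqref{eq:w}, the classes $\eps_k\times[p_j]$ are matrix units which identify $KK(\kk,\kk)$ with $\operatorname{M}_N(\Z)$. Formula \eqref{eq:phi0} says that $\phi_0(x_i)$ is the $i$-th fusion matrix.
\end{remark}

\section{Conformal nets and other CFT models}\label{sec:nets}

Let $\A$ be a completely rational conformal net, with universal C*-algebra $C^*(\A)$. We recall the definition of its fusion ring \cite{FRS,GL,KLM}. There are finitely many irreducible sectors, represented by locally normal representations $(\sigma_i,\H_i)$ of $C^*(\A)$, $i=0,\dots,N-1$, where $\sigma_0$ is the vacuum. Every sector of finite statistical dimension is a finite sum of these. It can be written as $[\sigma_0\circ\rho]$, with $\rho$ a covariant endomorphism of $C^*(\A)$ localized in any prescribed interval. The product
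\[
[\sigma_0\circ\rho]\,[\sigma_0\circ\rho']=[\sigma_0\circ\rho\rho']
\]
defines the \emph{DHR fusion ring} $R$. It is commutative, and its basis $x_i=[\sigma_i]$ satisfies \eqref{eq:fusion}.

Put $\sigma=\bigoplus_i\sigma_i$. By Schur's lemma, $\sigma(C^*(\A))$ is weakly dense in $M=\bigoplus_iB(\H_i)$. As before, let $\kk=\bigoplus_iK(\H_i)$, and let $\pi_i$ be the coordinate representations of $M$. The following proposition is a direct version of results in \cite{CCHW,CCH}.

\begin{proposition}\label{prop:DHR}
Let $\rho$ be a covariant localized endomorphism of finite statistical dimension. Put $x=[\sigma_0\circ\rho]$ and write $xx_j=\sum_kn_{jk}x_k$. There is a unique normal *-endomorphism $\hat\rho$ of $M$ with $\hat\rho\circ\sigma=\sigma\circ\rho$. It preserves $\kk$, and
\[
\{\hat\rho|_\kk\}\times[\H_j]=\sum_kn_{jk}[\H_k].
\]
\end{proposition}

\begin{proof}
By the definition of the product, $[\sigma_j\circ\rho]=x_jx=xx_j$. So there are unitaries $u_j$ with $\sigma_j\circ\rho=\Ad u_j\circ\bigoplus_k\sigma_k^{\oplus n_{jk}}$. Define $\hat\rho$ by
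\[
\pi_j\circ\hat\rho=\Ad u_j\circ\bigoplus_k\pi_k^{\oplus n_{jk}},\qquad j=0,\dots,N-1.
\]
This map is normal and satisfies $\hat\rho\circ\sigma=\sigma\circ\rho$, and weak density gives uniqueness. It preserves $\kk$ because the sums are finite. The last formula follows from (5) and (6).
\end{proof}

To have Dirac operators we make the two assumptions of \cite[Sect.~5.1]{CH}. First, $\A$ has \emph{trace-class representation theory}: the nonnegative conformal Hamiltonians $L_i$ of the $\sigma_i$ satisfy $\tr e^{-tL_i}<\infty$ for all $t>0$. Second, $\A$ has a \emph{superconformal tensor product}. This means a graded-local conformal net $\B$ such that $\A\otimes\B$ is superconformal, together with a graded positive-energy Ramond representation of $\B$ on a space $\H_\B$, whose Hamiltonian $L_\B$ satisfies $\tr e^{-tL_\B}<\infty$ for all $t>0$. Examples, including lattice, coset and moonshine nets, are given in \cite[Sect.~5.2]{CH}.

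By \cite[Prop.~2.14 and its proof]{CHL}, $\hat\H_i=\H_i\otimes\H_\B$ then carries a unitary representation of the Ramond super-Virasoro algebra. Its central charge $c$ is that of $\A\otimes\B$, and $L_0=L_i\otimes\unit+\unit\otimes L_\B$. Choose an even unit vector $\omega\in\H_\B$ of lowest energy $h_\B$, reversing the grading if there is none. Define $D_i$, $V_i$, $\hat\pi_i$, $p_i$ and $\kk^1$ as in Section \ref{sec:loop}, and set $\kappa=h_\B-c/24$.

\begin{theorem}\label{th:nets}
For such a net, all results of Section \ref{sec:main} hold with $R$ the DHR fusion ring. The maps $\phi_{-1}$, $\phi_0$ and $\phi_1$ do not depend on the superconformal tensor product. For $\rho$ as in Proposition \ref{prop:DHR},
\begin{equation}\label{eq:DHR}
\phi_0([\sigma_0\circ\rho])=\{\hat\rho|_\kk\}.
\end{equation}
\end{theorem}

\begin{proof}
The number $\kappa$ is the eigenvalue of $D_0^2$ on $\Omega_0\otimes\omega$, so $\kappa\geq0$. The relations \eqref{eq:key} and the summability of $D$ follow as in Section \ref{sec:loop}, so Section \ref{sec:main} applies. The classes $[p_i]$ and $\eps_i=[\H_i]$ do not involve $\B$, hence neither do the three maps. By \eqref{eq:left} and Proposition \ref{prop:DHR}, the two sides of \eqref{eq:DHR} have the same product with every $\eps_j$. By \eqref{eq:w} they are equal.
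\end{proof}

\begin{remark}
In \cite{CH} the map $\phi_0$ for a loop group is constructed from \eqref{eq:DHR}. This requires that the loop group net be completely rational, and that the $\lambda_i$ give its irreducible sectors with the same fusion rules \cite[Assumption~3.3]{CH}. Theorems \ref{th:JLO} and \ref{th:main} do not need this assumption. Under it, the last two sentences of the preceding proof show that the two constructions of $\phi_0$ agree. For later results establishing the assumption, which we do not use, see \cite{Ten,Gui}.
\end{remark}

We end with a by-product, which is not needed for the theorems above. For $s\geq0$, consider on the graded space $\H_i\oplus\H_i$ the representation $\pi_i\oplus0$ and the operator
\[
Q_{i,s}=\begin{pmatrix}0&(L_i+s)^{1/2}\\(L_i+s)^{1/2}&0\end{pmatrix}.
\]

\begin{proposition}\label{prop:independent}
The topological algebra $\kk^1$ and the classes $[\tau^i]$ do not depend on the superconformal tensor product. More precisely,
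\[
\kk^1=\{a\in\kk:\ L^{1/2}a\text{ and }L^{1/2}a^*\text{ are compact}\},
\]
and $[\tau^i]$ is the class of the JLO cocycle of $(\kk^1,\pi_i\oplus0,Q_{i,0})$.
\end{proposition}

\begin{proof}
The operator $(L+\kappa)^{1/2}-L^{1/2}$ is bounded. So Proposition \ref{prop:domain} gives the description of $\kk^1$, and shows that the norms for different $\kappa$ are equivalent.

Put $T_i=(L_i+\kappa)^{1/2}$ and $W_i=(\sgn D_i)V_i$. By \eqref{eq:key}, $W_i$ is a partial isometry into the odd subspace with kernel $\ker T_i$. On $\dom T_i$ we have $D_iV_i=W_iT_i$ and $D_iW_i=V_iT_i$. Thus $(\zeta,\zeta')\mapsto V_i\zeta+W_i\zeta'$ is an even partial isometry which intertwines $\pi_i\oplus0$ with $\hat\pi_i$, and $Q_{i,\kappa}$ with $D_i$. Its initial and final spaces are spanned by eigenvectors of these two operators, and $\kk$ acts as zero on their complements. Such summands contribute only to the term subtracted in (1). So $\tau^i$ equals the JLO cocycle of $(\kk^1,\pi_i\oplus0,Q_{i,\kappa})$.

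Now $Q_{i,\kappa}-Q_{i,0}$ is bounded, odd and selfadjoint. By \cite{GS}, such a perturbation changes the JLO cocycle of the unitalization by the coboundary of an odd normalized entire cochain. The condition $\phi_0(\unit)=0$ is empty for odd cochains, and the term subtracted in (1) vanishes for every $Q_{i,s}$. So the two cocycles are cohomologous over $\kk^1$.
\end{proof}

The operators $Q_{i,0}$ satisfy \eqref{eq:key} with $\kappa=0$ and $V_i\zeta=(\zeta,0)$. With these in place of the supercharges, Section \ref{sec:main} therefore applies to every completely rational net with trace-class representation theory, whether or not it has a superconformal tensor product.

\end{document}
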